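\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{Thm1}{Theorem~1}
\newtheorem*{Thm2}{Theorem~2}
\newtheorem*{Thm3}{Theorem~3}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{quest}[lem]{Question}
\newtheorem{nn}[lem]{}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
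\newcommand{\id}{\mathrm{id}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbb C}
\newcommand{\sE}{\mathsf E}

\begin{document}

\title[Recollements and operations in Hochschild cohomology]{Recollements, characteristic classes and operations in Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over an arbitrary field, all of the structure on Hochschild cohomology that is preserved by recollements of module categories. It consists of the strict Gerstenhaber structure treated by Hermann, the Kodaira--Spencer class of the ground field and, in characteristic $p$, two operations of Cohen and the obstruction to lifting modulo $p^2$. A graded subspace of $\HH^\ast(C)$ is the image of the map induced by a recollement, or by a homological epimorphism, if and only if it is closed under this structure. We deduce a unique normal form for every operation, linear or not, that commutes with these maps.
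\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic $p\geqslant0$ and $B$ a $K$-algebra. By Gerstenhaber's work \cite{Ge63}, the Hochschild cohomology $\HH^\ast(B)=\Ext^\ast_{B^\ev}(B,B)$ carries a cup product $\smallsmile$, a Lie bracket $\{-,-\}$ and a squaring map $sq$ on classes of even degree. These make it a \textit{strict Gerstenhaber algebra}. Although $\HH^\ast$ is not a functor on algebras, a $K$-linear recollement $\mathcal R(A,B,C)$ of module categories, with quotient functor $j\colon\Mod(B)\to\Mod(C)$, induces a map
$$
j^\ev_\ast\colon\HH^\ast(B)\longrightarrow\HH^\ast(C).
$$
The basic example is the passage from $B$ to a corner $eBe$, studied by Buchweitz \cite{Bu03}. Hermann's main theorem \cite[Thm.\,1]{He16} says that $j^\ev_\ast$ is a homomorphism of strict Gerstenhaber algebras provided that $\Tor_1^C(j(B)^\vee,j(B))=0$, where $(-)^\vee=\Hom_{B^\op}(-,B)$. He obtains the same conclusion for the map $\pi_\ast\colon\HH^\ast(B)\to\HH^\ast(C)$ attached to a homological epimorphism $\pi\colon B\to C$; see \cite[Thm.\,2]{He16}.

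More is known to be preserved. Restricting cochains to a full subcategory respects all brace operations, as used by Keller \cite{Ke03} and Lowen--Van den Bergh \cite{LV05}; see also \cite{BR22}. This makes the $\Tor$ condition unnecessary. For $p>0$ it also covers the operations
$$
\xi\colon\HH^n\longrightarrow\HH^{p(n-1)+1},\qquad\zeta\colon\HH^n\longrightarrow\HH^{p(n-1)+2}\qquad(n\text{ odd})
$$
of Cohen \cite{Co76}, which Tourtchine \cite{To06} expressed in terms of braces. We call $\smallsmile$, $\{-,-\}$, $sq$ and, if $p>0$, $\xi$ and $\zeta$ the \textit{elementary operations}. Our aim is the optimal form of Hermann's theorem: a list of preserved structure to which nothing can be added.
\medskip

The elementary operations do not form such a list, because two classes from deformation theory are missing. Put $\Omega=\Omega^1_{K/\mathbb Z}$. Differentiating the structure constants of $B$ yields the \textit{Kodaira--Spencer class} $\kappa\in\HH^2(B,\Omega\otimes B)$. Through it, each derivation $\partial\colon K\to\HH^n(B)$ determines a class $\kappa(\partial)\in\HH^{n+2}(B)$. If $p>0$, there is also the obstruction $\omega\in\HH^3(B)$ to lifting $B$ modulo $p^2$. The first theorem is the easy half of our result, and its part on elementary operations is the known one just described.

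\begin{Thm1}[$=$ Theorem \ref{thm:preserve}]
For every $K$-linear recollement of module categories, the map $j^\ev_\ast$ commutes with the elementary operations and with $\partial\mapsto\kappa(\partial)$, and it takes $\omega$ to $\omega$ if $p>0$. The same holds for $\pi_\ast$, for every homological epimorphism $\pi$.
\end{Thm1}

Let us call a graded unital subalgebra $G\subseteq\HH^\ast(C)$ \textit{closed} if it is stable under the elementary operations, contains $\kappa(\partial)$ for all derivations $\partial\colon K\to G^n$, and contains $\omega$ if $p>0$. Our main theorem says that Theorem~1 imposes the only restriction on the images of these maps.

\begin{Thm2}[$=$ Theorem \ref{thm:image} \& Corollary \ref{cor:image}]
Let $C$ be a $K$-algebra. For a graded subspace $G\subseteq\HH^\ast(C)$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $G$ is a closed subalgebra.
\item $G$ is the image of $j^\ev_\ast$ for a $K$-linear recollement $\mathcal R(A,B,C)$.
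\item $G$ is the image of $j^\ev_\ast$ for a $K$-linear recollement $\mathcal R(A,B,C)$ with $\Tor_i^C(j(B)^\vee,j(B))=0$ for all $i>0$.
\item $G$ is the image of $\pi_\ast$ for a homological epimorphism $\pi\colon B\to C$.
\end{enumerate}
\end{Thm2}

By an \textit{operation} we mean a family of maps of sets
$$
\theta_B\colon\HH^{n_1}(B)\times\dots\times\HH^{n_r}(B)\longrightarrow\HH^m(B),
$$
one for each $K$-algebra $B$, which commutes with $j^\ev_\ast$ for all $K$-linear recollements. It is not assumed to be additive, or to be given by a formula on cochains. Let $\sE$ be the graded space of operations built from the $r$ arguments and $1$ by linear combinations and elementary operations. Let $\Gamma^l\Omega\subseteq\Omega^{\otimes l}$ denote the symmetric tensors, and $\langle-,-\rangle$ the pairing of Paragraph \ref{nn:pairing}.

\begin{Thm3}[$=$ Theorem \ref{thm:operations}]
Every operation can be written in exactly one way as
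$$
\theta=\sum_{l\geqslant0}\langle\kappa^l,\lambda_l\rangle+\omega\smallsmile\sum_{l\geqslant0}\langle\kappa^l,\lambda'_l\rangle,
$$
with linear maps $\lambda_l\colon\Gamma^l\Omega\to\sE^{m-2l}$ and $\lambda'_l\colon\Gamma^l\Omega\to\sE^{m-2l-3}$, the second sum being absent if $p=0$. If all $n_i$ are positive, then $\sE\cong\Cotor_{T(V)}(K,K)$, where $T(V)$ is the tensor Hopf algebra on primitive generators of degrees $n_1-1,\dots,n_r-1$.
\end{Thm3}

Over a perfect field of characteristic $p>0$, for instance, the operations are the sums $\theta_0+\omega\smallsmile\theta_1$ with $\theta_0,\theta_1\in\sE$. Hermann's list of cup product, bracket and squaring map is complete precisely when $K$ is algebraic over $\mathbb Q$ (Corollary \ref{cor:Q}).

The closest earlier classification known to us is due to Batanin--Markl \cite{BM14}, following Markl \cite{Ma07}. They determine the homotopy type of the operad of multilinear operations on \textit{cochains} which are natural for monoids in additive symmetric monoidal categories. Such operations are composites of insertions and permutations, and $\kappa$ and $\omega$ are not among them. The naturality used here concerns cohomology classes only, and the main point is to show that it forces an operation to have a formula at all. To this end we combine the diagram cohomology of Gerstenhaber--Schack \cite{GS88} with the Mac Lane homology of $K$, which is known by work of B\"okstedt and Hesselholt.
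\medskip

Section \ref{sec:prereq} collects facts on linear categories and multiplicative operads. In Section \ref{sec:classes} we define $\kappa$ and $\omega$ and prove Theorem~1. Section \ref{sec:free} computes the cohomology of a multiplicative operad freely generated by cocycles, and Section \ref{sec:universal} attaches a universal linear category to any multiplicative operad. Theorems~2 and~3 are proved in Sections \ref{sec:image} and \ref{sec:operations}. We close with two questions which our methods leave open.

\section{Prerequisites on linear categories and multiplicative operads}\label{sec:prereq}

\begin{nn}
Unadorned $\otimes$ and $\Hom$ are taken over $K$, and algebras are associative and unital. Small $K$-linear categories are denoted by $\fa,\fb,\dots$, and their morphisms are composed from left to right. An algebra is such a category with one object. The Hochschild complex with coefficients in a bimodule $L$ has the terms
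$$
C^q(\fa,L)=\prod_{x_0,\dots,x_q}\Hom\big(\fa(x_0,x_1)\otimes\dots\otimes\fa(x_{q-1},x_q),L(x_0,x_q)\big),
$$
and we put $C^\ast(\fa)=C^\ast(\fa,\fa)$. Signs that come from the Koszul rule, and play no role, are written as $\pm$.
\end{nn}

\begin{nn}\label{nn:operad}
A \textit{multiplicative operad} is a non-symmetric operad $\cP$ together with a morphism from the operad of unital associative algebras. It lives in vector spaces, unless we say that it is graded or differential graded. The Hochschild formulas define cofaces $d^i$ on the spaces $\cP(q)$, and the codegeneracies substitute the unit for an input. An element is \textit{normalised} if all codegeneracies kill it. We put $\delta=\sum(-1)^id^i$, and write $C^\ast(\cP)$ for the total complex and $H^\ast(\cP)$ for its cohomology.

By Gerstenhaber--Voronov \cite{GV95}, the braces turn the bar construction of the dg algebra $(C^\ast(\cP),\smallsmile)$ into a dg bialgebra, naturally in $\cP$. Its primitive elements are the words $[g]$ of length one. If $\pr$ is the projection onto these and $\circ$ is Gerstenhaber's circle product, then
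\begin{equation}\label{eq:pr}
\pr(b\cdot[g])=\pr(b)\circ g\qquad\text{for $b$ in the augmentation ideal.}
\end{equation}
The bracket is the graded commutator of $\circ$. Put $f^{[1]}=f$ and $f^{[i+1]}=f^{[i]}\circ f$. On a cocycle $f$, the remaining elementary operations are given by
$$
sq(f)=f^{[2]}\quad(|f|\text{ even}),\qquad\xi(f)=f^{[p]},\quad\zeta(f)=\sum_{i=1}^{p-1}\frac{(-1)^i}{i}f^{[i]}\smallsmile f^{[p-i]}\quad(|f|\text{ odd}).
$$
They are well defined on $H^\ast(\cP)$; see \cite{Ge63} and \cite{To06}.
\end{nn}

\begin{nn}
The spaces $C^q(\fa)$ form a multiplicative operad $\mathcal End(\fa)$ with cohomology $\HH^\ast(\fa)$. A \textit{$\cP$-category} is a linear category $\fa$ with a morphism $\cP\to\mathcal End(\fa)$ of multiplicative operads. A \textit{$\cP$-functor} is a linear functor that commutes with the operations from $\cP$.

For a full subcategory $\fb\subseteq\fa$, \textit{restriction} of cochains is a surjective morphism $\mathcal End(\fa)\to\mathcal End(\fb)$. By Morita invariance, it is bijective on cohomology if each object of $\fa$ is a summand of a finite sum of objects of $\fb$. The next lemma, an instance of the criteria in \cite{Ke03,LV05}, lets us pass from categories to algebras.
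\end{nn}

\begin{lem}\label{lem:algebra}
For every $\fb$ there are an algebra $B$, idempotents $e_x\in B$ with $e_xBe_x=\fb(x,x)$, and an isomorphism $\HH^\ast(B)\cong\HH^\ast(\fb)$. The latter is the inverse of a restriction followed by a restriction, and it is compatible with the maps to each $\HH^\ast(\fb(x,x))$. If $\fb(x,y)=0$ for all $y\neq x$, then $e_xB(1-e_x)=0$.
\end{lem}

\begin{proof}
Let $\fb^+$ be the full subcategory of $\fb$-modules on the representable modules $P_x=\fb(-,x)$ and on $Q=\bigoplus_xP_x$. Put $B=\fb^+(Q,Q)$, and let $e_x$ be the projection onto $P_x$. Restriction from $\fb^+$ to $B$ is bijective on cohomology by Morita invariance. Restriction to $\fb$ is obtained by applying $\Ext^\ast_{(\fb^+)^\ev}(-,\fb^+)$ to $\fb^+\otimes^{\mathbf L}_\fb\fb^+\to\fb^+$. By adjunction, it is also obtained by applying $\HH^\ast(\fb^+,-)$ to the bimodule map $\fb^+(y,z)\to\mathbf R\!\Hom_\fb(y,z)$. This map is invertible, since each $y$ is projective. Finally, $e_xB(1-e_x)=\bigoplus_{y\neq x}\fb(x,y)$.
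\end{proof}

\begin{nn}\label{nn:triangular}
For an algebra homomorphism $\varphi\colon R\to C$, let $\ft(\varphi)$ be the category with objects $0$ and $1$, and with $\ft(0,0)=R$, $\ft(0,1)=\ft(1,1)=C$ and $\ft(1,0)=0$. Classes $\beta\in\HH^n(R)$ and $\alpha\in\HH^n(C)$ give classes $\varphi\beta$ and $\alpha\varphi$ in $\HH^n(R,C)$, by composing cocycles with $\varphi$. The long exact sequence of a triangular algebra (see \cite{Ci00,MP00,Ke03} and \cite[Sec.\,6]{He16}) reads
$$
\cdots\longrightarrow\HH^n(\ft(\varphi))\longrightarrow\HH^n(R)\oplus\HH^n(C)\longrightarrow\HH^n(R,C)\longrightarrow\cdots.
$$
The first map is restriction, and the second is $(\beta,\alpha)\mapsto\pm(\varphi\beta-\alpha\varphi)$.
\end{nn}

\section{Characteristic classes and recollements}\label{sec:classes}

\begin{nn}\label{nn:pairing}
Let $Y$ and $N$ be vector spaces, $c\in C^l(\fa,Y\otimes\fa)$, and let $\lambda\colon Y\to C^n(\fa,N\otimes\fa)$ be linear. Writing $c(a_1,\dots,a_l)=\sum y\otimes b$, we define
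$$
\langle c,\lambda\rangle(a_1,\dots,a_{l+n})=\sum b\cdot\lambda(y)(a_{l+1},\dots,a_{l+n}).
$$
This is a cup product. Every linear map $Y\to\HH^n(\fa,N\otimes\fa)$ lifts to cocycles, uniquely up to the coboundary of a linear map. Hence the pairing descends to cohomology.
\end{nn}

\begin{nn}
Choose a basis of each space $\fa(x,y)$. Differentiating coordinates defines additive maps $\nabla\colon\fa(x,y)\to\Omega\otimes\fa(x,y)$. The expression
$$
\kappa(a,b)=\nabla(ab)-\nabla(a)b-a\nabla(b)
$$
is $K$-bilinear and a cocycle. Another choice of bases changes $\nabla$ by a $K$-linear map, so $\kappa\in\HH^2(\fa,\Omega\otimes\fa)$ is well defined. A derivation $\partial\colon K\to\HH^n(\fa)$ is the same as a linear map $\Omega\to\HH^n(\fa)$, and we put $\kappa(\partial)=\langle\kappa,\partial\rangle$.

Suppose that $p>0$. Fix a flat commutative $\mathbb Z/p^2$-algebra $W$ with $W/pW=K$, namely a Cohen ring of $K$ modulo $p^2$. Lift the spaces $\fa(x,y)$ to free $W$-modules, and lift the composition to $W$-bilinear maps. Then
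$$
(ab)c-a(bc)=p\cdot\omega(a,b,c)
$$
defines the usual obstruction cocycle (cf.\,\cite{Ge64}). Its class $\omega\in\HH^3(\fa)$ does not depend on the lifts. By construction, both $\kappa$ and $\omega$ are compatible with restriction to full subcategories.
\end{nn}

\begin{nn}\label{nn:chi}
It is convenient to treat the products of these classes together. For $l\geqslant0$ fix a linear projection $\Omega^{\otimes l}\to\Gamma^l\Omega$, and use it to view $\kappa^l$ as a class with coefficients in $\Gamma^l\Omega\otimes\fa$. Put
$$
\fZ_{2l}=\Gamma^l\Omega,\quad\chi_{2l}=\kappa^l,\qquad\text{and, if $p>0$,}\qquad\fZ_{2l+3}=\Gamma^l\Omega,\quad\chi_{2l+3}=\omega\smallsmile\kappa^l.
$$
All other $\fZ_k$ and $\chi_k$ are zero. Thus $\chi_k\in\HH^k(\fa,\fZ_k\otimes\fa)$, and $\chi_0=1$. For a graded subspace $G\subseteq\HH^\ast(\fa)$ define $\widehat G\supseteq G$ by
$$
\widehat G^n=\Big\{\sum_k\langle\chi_k,\lambda_k\rangle\ \Big|\ \lambda_k\in\Hom(\fZ_k,G^{n-k})\Big\}.
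$$
For $\lambda$ defined on $\Omega^{\otimes l}$ one has $\langle\kappa^l,\lambda\rangle=\kappa\big(y\mapsto\langle\kappa^{l-1},\lambda(y\otimes-)\rangle\big)$. It follows that $\widehat G$ lies in every closed subalgebra that contains $G$.
\end{nn}

\begin{nn}
We recall the two maps from \cite{He16}. In a recollement $\mathcal R(A,B,C)$ the functor $j$ has both adjoints, and these are fully faithful. The map $j^\ev_\ast$ is induced by the exact functor $j^\ev=j(B)\otimes_B(-)\otimes_Bj(B)^\vee$, which takes $B$ to $C$. An idempotent $e\in B$ gives the \textit{standard recollement} $\mathcal R(B/BeB,B,eBe)$, for which $j^\ev=e(-)e$.

A homomorphism $\pi\colon B\to C$ is a \textit{homological epimorphism} if $C\otimes^{\mathbf L}_BC\to C$ is invertible. The map $\pi_\ast$ is then induced by $C\otimes_B^{\mathbf L}(-)\otimes_B^{\mathbf L}C$. By adjunction, $\alpha\mapsto\alpha\pi$ is a bijection $\HH^\ast(C)\to\HH^\ast(B,C)$, and
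\begin{equation}\label{eq:pi}
\pi_\ast(\beta)\,\pi=\pi\beta\qquad\text{for }\beta\in\HH^\ast(B).
\end{equation}
\end{nn}

\begin{thm}\label{thm:preserve}
Let $f\colon\HH^\ast(B)\to\HH^\ast(C)$ be the map induced by a $K$-linear recollement of module categories, or by a homological epimorphism. Then $f$ is the inverse of a restriction followed by a restriction. It commutes with the elementary operations and satisfies $f(\kappa(\partial))=\kappa(f\partial)$, as well as $f(\omega)=\omega$ if $p>0$. Its image is a closed subalgebra.
\end{thm}

\begin{proof}
Consider a recollement, and let $P$ be the image of $C$ under the left adjoint of $j$. Then $j\cong\Hom_B(P,-)$ preserves colimits, so $P$ is finitely generated projective, and $C\cong\End_B(P)^\op$. Let $\mathfrak p\subseteq\Mod(B)$ be the full subcategory on $B$ and $P$. Restriction of bimodules from $\mathfrak p$ to $B$ is an equivalence. Its inverse, followed by restriction to $P$, is $\Hom_B(P,B)\otimes_B(-)\otimes_BP=j^\ev$. On $\Ext$-groups, restriction of bimodules induces restriction of cochains, as one sees by comparing bar resolutions. Therefore $j^\ev_\ast$ is the composite $\HH^\ast(B)\xleftarrow{\sim}\HH^\ast(\mathfrak p)\to\HH^\ast(C)$.

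For a homological epimorphism, Paragraph \ref{nn:triangular} and \eqref{eq:pi} show that $\pi_\ast$ is the composite $\HH^\ast(B)\xleftarrow{\sim}\HH^\ast(\ft(\pi))\to\HH^\ast(C)$. Restrictions have all the stated compatibilities. The image of $f$ is closed because a linear map from $\Omega$ to it lifts to $\HH^\ast(B)$.
\end{proof}

\begin{rem}
The argument for $j^\ev_\ast$ and the strict Gerstenhaber structure works over any commutative ground ring, with $\HH^\ast$ defined by cochains. It therefore recovers the conclusion of \cite[Thm.\,1(2)]{He16} without its $\Tor$ hypothesis. We claim no novelty for this; compare \cite{Ke03,LV05} and \cite[Sec.\,4]{Pa26}.
\end{rem}

\section{Multiplicative operads generated by cocycles}\label{sec:free}

Fix a family of integers $n_v\geqslant1$. Let $V$ be the graded space with a basis of elements $v$ of degree $n_v-1$, and $T(V)$ the tensor Hopf algebra in which $V$ is primitive. The goal of this section is the following statement. It is close in spirit to \cite{BM14}, and the map $\Phi$ in its proof is built from the iterated braces of \cite[Sec.\,4]{To06}.

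\begin{prop}\label{prop:free}
Let $\cP$ be the multiplicative operad freely generated by normalised cocycles $f_v$ of arity $n_v$. Then $H^\ast(\cP)\cong\Cotor_{T(V)}(K,K)$. Every class in $H^\ast(\cP)$ is obtained from $1$ and the classes of the $f_v$ by linear combinations and elementary operations.
\end{prop}

We need two lemmas. For a complex $X=(X^1\xrightarrow{\delta}X^2\xrightarrow{\delta}\cdots)$ of graded spaces, let $\cL(X)$ be the universal graded multiplicative operad with a chain map from $X$ to its normalised $\delta$-complex. Thus the elements of $X^q$ are normalised operations of arity $q$.

\begin{lem}\label{lem:normal}
Each $\cL(X)(q)$ is, naturally in $X$, a direct sum of tensor products $X^{q_1}\otimes\dots\otimes X^{q_s}$, indexed by a set that does not depend on $X$.
\end{lem}

\begin{proof}
Let $A=T(U)$ be a graded tensor algebra, $\bar A$ its augmentation ideal and $A'$ a bimodule. For $q\geqslant1$, restrict normalised cochains along
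$$
\rho\colon\bar C^q=\Hom(\bar A^{\otimes q},A')\longrightarrow R^q=\Hom(U\otimes\bar A^{\otimes(q-1)},A').
$$
For $w\in U$, the formula for $\delta g(w,a_1,\dots,a_q)$ contains the term $-g(wa_1,a_2,\dots,a_q)$. In all its other terms, the first argument of $g$ is $w$ or $a_1$. By induction on the length of the first argument, $(\rho,\rho\delta)\colon\bar C^q\to R^q\oplus R^{q+1}$ is bijective. Consequently, composition with $\rho$ is a bijection from chain maps $X\to\bar C^{\geqslant1}$ to families of graded linear maps $X^q\to R^q$.

Now define $U$, by recursion on the number of factors from $X$, through
$$
U=Ka\ \oplus\ \bigoplus_{q\geqslant1}X^q\otimes U\otimes\overline{T(U)}^{\,\otimes(q-1)}.
$$
The tautological maps $X^q\to R^q$ make $A=T(U)$ an $\cL(X)$-algebra. We claim that it is free on $a$. Given an $\cL(X)$-algebra $A'$ and an image of $a$, there is a unique algebra map $h\colon A\to A'$ with
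$$
h(x\otimes w\otimes a_2\otimes\dots\otimes a_q)=x(hw,ha_2,\dots,ha_q).
$$
The chain maps $x\mapsto hx$ and $x\mapsto xh^{\otimes q}$ agree after applying $\rho$. So they are equal, and the claim follows. The free algebra on one generator is $\bigoplus_q\cL(X)(q)$, and expanding the recursion gives the required decomposition.
\end{proof}

\begin{lem}\label{lem:acyclic}
Let $\cQ'$ arise from a graded multiplicative operad $\cQ$ by freely adjoining normalised operations $g_\nu$. Then the ideal $J\subseteq\cQ'$ generated by the $g_\nu$ is acyclic for $\delta$.
\end{lem}

\begin{proof}
Write a monomial in $J$ in prefix notation, and let its \textit{type} be the number of input variables to the left of the first symbol $g_\nu$. The defining relations of $\cQ'$ are composition in $\cQ$ and normalisation. They are homogeneous for the type, so $J$ is graded by it. On an element $y$ of type $t$, the coface $d^i$ raises the type by one if $i\leqslant t$ and preserves it otherwise. Let $\sigma_t$ substitute the unit for the $t$-th variable, with $\sigma_0=0$. Then
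$$
\sigma_{t+1}d^iy=d^i\sigma_ty\quad(i<t),\qquad\sigma_{t+1}d^ty=y,\qquad\sigma_td^iy=d^{i-1}\sigma_ty\quad(i>t).
$$
Hence $h(y)=(-1)^{t-1}\sigma_ty$ satisfies $h\delta+\delta h=\id$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:free}$]
We compare $\cP$ with $\cL(V)$, where $V$ is placed in arity one. Let $Y$ have the basis
$$
f_{v,i}\in Y^i\quad(1\leqslant i\leqslant n_v),\qquad g_{v,i}\in Y^{i+1}\quad(1\leqslant i<n_v),
$$
both of internal degree $n_v-i$. Put $\delta f_{v,i}=g_{v,i}$ for $i<n_v$, and $\delta=0$ on the other basis elements. Define an internal differential by $df_{v,i+1}=\pm g_{v,i}$ and $df_{v,1}=0=dg_{v,i}$. We choose the signs so that $F_v=\sum_if_{v,i}$ is a total cocycle. There are morphisms of dg multiplicative operads
$$
\cP\longleftarrow\cL(Y)\longrightarrow\cL(V),
$$
given by $f_{v,n_v}\mapsto f_v$ and by $f_{v,1}\mapsto v$ respectively, all other basis elements being sent to zero.

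Both induce quasi-isomorphisms on $C^\ast$. For the left one, note that $\cL(Y)$ arises from $\cP$, as a graded operad, by freely adjoining the $f_{v,i}$ with $i<n_v$. So its kernel is $\delta$-acyclic by Lemma \ref{lem:acyclic}. For the right one, note that $Y^1=V$ and that $Y^q$ is $d$-acyclic for $q>1$. By Lemma \ref{lem:normal} and the K\"unneth formula, it is a $d$-quasi-isomorphism in each arity. All double complexes involved lie in the first quadrant, so this suffices.

In each of the three operads, the distinguished cocycles $f_v$, $F_v$ or $v$ are primitive cycles of the bar construction. They define a dg bialgebra map from $T(V)$ to it, and thereby a map of dg algebras
$$
\Phi\colon\mathrm{Cobar}(T(V))\longrightarrow C^\ast.
$$
The three maps $\Phi$ are compatible. Since $V$ acts by derivations, $\cL(V)(q)=T(V)^{\otimes q}$, and in this case $\Phi$ is, up to signs, the inclusion of the normalised complex. Hence $\Phi$ is a quasi-isomorphism for $\cP$ as well.

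It remains to name generators. The Lyndon basis \cite{Re93} provides an ordered family of iterated graded commutators $\ell$ of the $v$ such that multiplication $\bigotimes_\ell K[\ell]\to T(V)$ is bijective. This is a map of coalgebras, as the $\ell$ are primitive. The square of an odd primitive element is primitive, and so is the $p$-th power of an even one if $p>0$. Decomposing further, $T(V)$ is a tensor product of subcoalgebras of three kinds:
$$
K\oplus Kx\ \ (x\text{ odd}),\qquad K[x]\ \ (x\text{ even},\,p=0),\qquad\bigoplus_{i<p}Kx^i\ \ (x\text{ even},\,p>0).
$$
Each $x$ is obtained from the $v$ by commutators and by the powers just mentioned. The $\Cotor$ algebra of such a factor is generated by $[x]$ and, in the third case, by $\sum_{i=1}^{p-1}\frac{(-1)^i}{i}[x^i|x^{p-i}]$. By the K\"unneth formula, these classes generate $\Cotor_{T(V)}(K,K)$. Finally, \eqref{eq:pr} shows that $\Phi$ takes commutators of primitive elements to brackets, and that $\Phi[x^i]=\Phi[x]^{[i]}$ for primitive $x$. So $\Phi$ takes every generator to an elementary expression in the $f_v$.
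\end{proof}

\section{The universal category of a multiplicative operad}\label{sec:universal}

For a $\cP$-category $\fa$ and a vector space $N$, the action of $\cP$ gives a map $N\otimes H^\ast(\cP)\to\HH^\ast(\fa,N\otimes\fa)$. Through it we define
$$
\Psi\colon\bigoplus_k\Hom\big(\fZ_k,N\otimes H^{n-k}(\cP)\big)\longrightarrow\HH^n(\fa,N\otimes\fa),\qquad(\lambda_k)\longmapsto\sum_k\langle\chi_k,\lambda_k\rangle.
$$

\begin{thm}\label{thm:universal}
Let $\cP$ be a multiplicative operad and $C$ a $\cP$-algebra. There is a $\cP$-category $\fa$ with an object $c$ such that $\fa(c,c)=C$ as $\cP$-algebras, $\fa(x,c)=0$ for $x\neq c$, and the following hold for all $N$.
\begin{enumerate}[\rm(1)]
\item The map $\Psi$ is injective.
\item Every class in $\HH^\ast(\fa,N\otimes\fa)$ has the same restriction to $c$ as a class in the image of $\Psi$.
\end{enumerate}
\end{thm}

The proof occupies this section. We glue all $\cP$-categories of bounded size into one, and analyse the result with the help of Mac Lane homology.

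\subsection{Reminder on Mac Lane homology}
For an ordinary small category $\mathcal Y$, we write $\Ext_{\mathcal Y}$ for extension groups in the category of all functors $\mathcal Y\to\Mod(K)$. The groups $\Ext^\ast_{\mathcal Y}(F,F')$ are computed by the \textit{standard complex} $\prod_{y_0\to\dots\to y_r}\Hom(F(y_0),F'(y_r))$.

\begin{nn}\label{nn:maclane}
Let $\cV_0$ be a skeleton of the category of finite dimensional vector spaces. The \textit{Mac Lane homology} $M=M_\ast$ of $K$ is the homology of the complex $\bigoplus_{V_0\to\dots\to V_r}\Hom(V_r,V_0)$, with $V_i\in\cV_0$; see \cite{JP91} and \cite[Chap.\,13]{Lo98}. The tensor product of vector spaces makes $M$ a graded algebra. The trace pairing gives $\Ext^r_{\cV_0}(\mathrm{Id},N\otimes\mathrm{Id})=\Hom(M_r,N)$.

By Pirashvili--Waldhausen \cite{PW92}, $M$ is the topological Hochschild homology $\mathrm{THH}_\ast(K)$. In the form given by Dundas--McCarthy \cite{DM96}, the comparison is a zigzag of maps of cyclic bar constructions. These commute with tensor products, so the comparison is multiplicative; see also \cite{HR21}. Therefore, as graded algebras,
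\begin{equation}\label{eq:M}
M\cong\Lambda\Omega\quad(p=0),\qquad M\cong\Lambda\Omega\otimes K[u]\quad(p>0),
\end{equation}
where $\Omega$ has degree $1$ and $u$ comes from a generator of $\mathrm{THH}_2(\mathbb F_p)$. Indeed, $K$ is a filtered colimit of smooth algebras over its prime field. For these, \eqref{eq:M} is the Hochschild--Kostant--Rosenberg theorem if $p=0$, and Hesselholt's extension \cite[Thm.\,B]{Hes96} of B\"okstedt's theorem \cite{Bo85} if $p>0$.

We need two explicit classes. After choosing bases, the $1$-cocycle
$$
\varphi\longmapsto\nabla\varphi-\varphi\nabla
$$
assigns to a linear map the differential of its matrix. It defines the usual isomorphism $\iota\colon M_1\to\Omega$, as one checks on the one-dimensional space. For $p>0$, choose lifts $\tilde\varphi$ of all matrices to $W$. The $2$-cocycle
$$
(\varphi,\varphi')\longmapsto(\tilde\varphi'\tilde\varphi-\widetilde{\varphi'\varphi})/p
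$$
defines a linear form $w\colon M_2\to K$. Over $\mathbb F_p$ this cocycle represents the non-split ring extension $\mathbb Z/p^2\to\mathbb F_p$, which generates the second Mac Lane cohomology of $\mathbb F_p$. Hence $w(u)\neq0$.
\end{nn}

\subsection{The construction}
Choose an infinite cardinal that bounds the dimensions of $C$ and of all $\cP(q)$. Let $\cV$ be the category of vector spaces whose dimension obeys this bound. Let $\cX$ be the category of $\cP$-categories with finitely many objects and with morphism spaces in $\cV$. We replace both by equivalent small categories, keeping $C\in\cX$.

\begin{nn}
We use a standard subdivision of $\cX$; compare \cite{GS88} and \cite[Sec.\,6.3]{Lu}. Let $I$ be the set of functors $i\colon S_i\to\cX$, where $S_i$ is a finite non-empty subset of the ordered set $\mathbb N$. Put $i\leqslant i'$ if $i$ is a restriction of $i'$. Then $A_i=i(\max S_i)$ defines a functor $I\to\cX$. We denote all transition functors $A_i\to A_{i'}$ by $\varphi$.
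\end{nn}

\begin{lem}\label{lem:poset}
For every morphism $\psi\colon A\to A'$ in $\cX$, the poset of factorisations $A\to A_i\to A'$ of $\psi$, with $i\in I$, has an acyclic nerve.
\end{lem}

\begin{proof}
The poset is not empty. Given a finite part of it, choose $n\in\mathbb N$ larger than all elements of the sets $S_i$ that occur. Use the given map $A_i\to A'$ to extend $i$ to $S_i\cup\{n\}$, with value $A'$ at $n$. Together with the factorisation $A\to A'=A'$, this defines an order preserving map on the finite part. It lies above the inclusion, and also above the constant map given by $\{n\}\mapsto A'$. So the inclusion of each finite part is null-homotopic.
\end{proof}

\begin{nn}
Let $\fa$ be the Grothendieck construction of this diagram. Its objects are the pairs $(i,x)$, with $x$ an object of $A_i$, and
$$
\fa\big((i,x),(i',y)\big)=\begin{cases}A_{i'}(\varphi x,y)&\text{if }i\leqslant i',\\0&\text{otherwise.}\end{cases}
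$$
An element of $\cP(q)$ acts on a composable sequence by moving all of its members to the last fibre and acting there. In particular, $ab=\varphi(a)b$. As the $\varphi$ are $\cP$-functors, $\fa$ is a $\cP$-category. The functor $i_C\colon\{0\}\to\cX$ with value $C$ is a minimal element of $I$, and it gives the object $c$. We write $t\colon(i,x)\to(i',\varphi x)$ for the morphism given by the identity of $\varphi x$. Then $at=t\varphi(a)$ for $a$ in $A_i$.
\end{nn}

\begin{nn}\label{nn:shuffle}
The Gerstenhaber--Schack complex $\bC(N)$ is the total complex of
$$
\bC^{r,q}(N)=\prod_{i_0\leqslant\dots\leqslant i_r}C^q(A_{i_0},N\otimes A_{i_r}),
$$
with the simplicial differential in $r$ and the Hochschild differential in $q$. Its cup product is
$$
(f\smallsmile g)(i_0,\dots,i_r;a_1,\dots,a_q)=\sum\pm\,\varphi f(i_0,\dots,i_{r'};a_1,\dots,a_{q'})\cdot g(i_{r'},\dots,i_r;\varphi a_{q'+1},\dots,\varphi a_q),
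$$
and it gives a pairing $\langle-,-\rangle$ as before. We use the shuffle map
$$
\Sh\colon C^\ast(\fa,N\otimes\fa)\longrightarrow\bC(N)
$$
from the comparison theory of \cite{GS88,DL18}. A lattice path from $(0,0)$ to $(r,q)$ determines a composable sequence in $\fa$. A horizontal step contributes a morphism $t$, and the $s$-th vertical step contributes the image of $a_s$ in the current fibre. Then $\Sh(f)(i_0,\dots,i_r;a_1,\dots,a_q)$ is the signed sum of the values of $f$ on these sequences.

The faces at corners of paths cancel in pairs, since $at=t\varphi(a)$. The remaining faces are those of the double complex, so $\Sh$ is a chain map. Cutting paths in two shows that $\Sh$ respects cup products and pairings. The component of $\Sh(f)$ at the chain $(i_C)$ is the restriction of $f$ to $c$, and taking this component is a chain map $\bC(N)\to C^\ast(C,N\otimes C)$. Theorem \ref{thm:universal} will therefore follow once we know that
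\begin{equation}\label{eq:goal}
\Sh\circ\Psi\ \text{ is a bijection onto }\ H^n\bC(N).
\end{equation}
\end{nn}

\subsection{The spectral sequence}
Filter $\bC(N)$ by $q$. This gives a first quadrant spectral sequence with $E_1^{q,r}=H^r(\bC^{\bullet,q}(N))$.

\begin{lem}\label{lem:E1}
There are isomorphisms
$$
E_1^{q,r}\cong\Hom\big((M^{\otimes q})_r,\,N\otimes\cP(q)\big).
$$
The cosimplicial structure in $q$ is the diagonal one given by $\cP$ and by the bar construction of the augmented algebra $M\to M_0=K$. Up to sign, the cup product is the external product of linear maps, followed by the cup product of $\cP$.
\end{lem}

\begin{proof}
Let $\cX_q$ be the category of tuples $(A;x_0,\dots,x_q)$, where $A\in\cX$ and the $x_s$ are objects of $A$. Define $I_q$ in the same way from $I$. Consider the functors
$$
U(A;x)=\big(A(x_{s-1},x_s)\big)_{1\leqslant s\leqslant q}\in\cV^q,\qquad E(A;x)=A(x_0,x_q),\qquad T(V_1,\dots,V_q)=V_1\otimes\dots\otimes V_q.
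$$
The row $\bC^{\bullet,q}(N)$ is the standard complex for $\Ext_{I_q}(TU,N\otimes E)$. We claim that both maps in
\begin{equation}\label{eq:rows}
\Ext^\ast_{\cV^q}(T,N\otimes\cP(q)\otimes T)\longrightarrow\Ext^\ast_{\cX_q}(TU,N\otimes E)\longrightarrow\Ext^\ast_{I_q}(TU,N\otimes E)
\end{equation}
are bijective. The first is pullback along $U$ followed by the action $\cP(q)\otimes TU\to E$. The second is pullback.

The factorisations of a morphism of $\cX_q$ through $I_q$ form the poset of Lemma \ref{lem:poset}, because the marked objects are determined by those of the source. The nerves of these posets compute $K\cX_q\otimes^{\mathbf L}_{KI_q}K\cX_q$, which is therefore $K\cX_q$. By adjunction, the second map is bijective.

The functor $U$ has a left adjoint $F$. The $\cP$-category $F(V_1,\dots,V_q)$ has objects $0,\dots,q$, and its morphisms from $s$ to $s'$ are
$$
\cP(s'-s)\otimes V_{s+1}\otimes\dots\otimes V_{s'}
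$$
if $s\leqslant s'$, and zero otherwise. Precomposition with $U$ is thus left adjoint to precomposition with $F$, and both are exact. Since $EF=\cP(q)\otimes T$, the first map is bijective.

Next, $T$ is the left Kan extension of its restriction to $\cV_0^q$. Kan extension from $\cV_0^q$ is a filtered colimit, and hence exact. So we may replace $\cV$ by $\cV_0$ in \eqref{eq:rows}. Under the trace pairing, the standard complex over $\cV_0^q$ is $\Hom(-,N\otimes\cP(q))$ applied to the $q$-fold diagonal tensor power of the simplicial space defining $M$. The Eilenberg--Zilber and K\"unneth theorems now give the stated formula.

Consider an inner coface $d^s$. Let $m_s\colon\cV^{q+1}\to\cV^q$ tensor the entries $s$ and $s+1$, and let $\partial_s\colon\cX_{q+1}\to\cX_q$ forget $x_s$. Composition of morphisms is a natural transformation $m_sU\to U\partial_s$. Pullback of extension classes is compatible with natural transformations. Hence $d^s$ corresponds, on the left of \eqref{eq:rows}, to pullback along $m_s$ followed by $d^s\colon\cP(q)\to\cP(q+1)$. Pullback along $m_s$ is dual to multiplication in $M$. In the same way, the maps $K\to A(x,x)$ identify the codegeneracies. The cup product tensors extension classes and then composes, so it corresponds to the external product. The outer cofaces are cup products with the identity operation, which is given by the augmentation of $M$.
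\end{proof}

\begin{lem}\label{lem:leading}
For suitable representatives, $\Sh(\kappa)$ and $\Sh(\omega)$ have filtration $1$, with leading terms $\pm\iota\otimes\id$ and $\pm w\otimes\id$ in $E_1^{1,\ast}$. If $h\in N\otimes\cP(q)$ is a normalised cocycle, then $\Sh(h)$ lies in $\bC^{0,q}(N)$ and has leading term $h\in E_1^{q,0}$.
\end{lem}

\begin{proof}
The last assertion holds because $t$ becomes an identity in the last fibre, and $h$ is normalised.

Choose bases of the morphism spaces of each $A_i$ which contain all non-zero identities. They give bases for $\fa$. Since $\nabla t=0$, we have
$$
\kappa(t,t')=0,\qquad\kappa(t,\varphi a)=0,\qquad\kappa(a,t)=\nabla\varphi a-\varphi\nabla a.
$$
For $\omega$, lift the composition of each $A_i$ to $W$ so that the identities remain neutral. Choose lifts $\tilde\varphi$ on morphism spaces which preserve identities, with $\widetilde{\id}=\id$. Lift the composition of $\fa$ by $ab=\tilde\varphi(a)b$. Then $\omega$ vanishes on triples that begin with $t$, whereas
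$$
\omega(a,t,t')=(\tilde\varphi'\tilde\varphi-\widetilde{\varphi'\varphi})(a)/p.
$$
So the components with $q=0$ vanish. Those with $q=1$ are, up to sign and a change of the choices, the pullbacks along $U$ of the two cocycles in Paragraph \ref{nn:maclane}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:universal}$]
We establish \eqref{eq:goal}. By Lemma \ref{lem:E1} and the Eilenberg--Zilber theorem,
$$
E_2^{q,r}\cong\bigoplus_{s+s'=q}\Hom\big(\Tor^M_{s,r}(K,K),\,N\otimes H^{s'}(\cP)\big),
$$
where $s$ is the homological and $r$ the internal degree. This isomorphism is given by the Alexander--Whitney product, which here is the pairing $\langle-,-\rangle$. That is, a bar cocycle $z$ of length $s$ with values in a space $Y$, and a linear map $\lambda\colon Y\to N\otimes H^{s'}(\cP)$, have a product $\langle z,\lambda\rangle\in E_2$. It corresponds to the composite $\lambda z$ on $\Tor^M_s(K,K)$.

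By \eqref{eq:M}, the only groups $\Tor^M_{s,r}(K,K)$ that can be non-zero are
$$
\Tor^M_{l,l}\cong\Gamma^l\Omega\qquad\text{and, if $p>0$,}\qquad\Tor^M_{l+1,l+2}\cong\Gamma^l\Omega.
$$
The first consists of the bar cycles in $M_1^{\otimes l}$, which are the symmetric tensors. The second is spanned by their shuffle products with $[u]$. The linear form $w$ is a bar cocycle, being the leading term of a cocycle when $\cP$ is the associative operad. As $w(u)\neq0$, the cup products $\iota^l$ and $w\iota^l$ map the two groups isomorphically onto $\Gamma^l\Omega$. By Lemma \ref{lem:leading}, these are, up to sign, the leading terms of $\Sh(\chi_{2l})$ and $\Sh(\chi_{2l+3})$.

Now represent the values of $\lambda_k\colon\fZ_k\to N\otimes H^{n-k}(\cP)$ linearly by normalised cocycles. We have shown that the leading terms of the cocycles
$$
\Sh\langle\chi_k,\lambda_k\rangle=\langle\Sh\chi_k,\Sh\lambda_k\rangle
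$$
define an isomorphism from the source of $\Psi$ onto the part of $E_2$ of total degree $n$. So all elements of $E_2$ are permanent cycles, and $E_2=E_\infty$. The map $\Sh\circ\Psi$ is thus bijective on the quotients of a finite filtration, and \eqref{eq:goal} follows.
\end{proof}

\begin{rem}
The computation shows that $\fZ$ is the homotopy of $K\otimes_{\mathrm{THH}(K)}K$. Its dual is the $E_2$-Hochschild cohomology of $K$ over the sphere spectrum, in the sense of \cite{Fr13}. This explains the shape of the answer, but we do not use it.
\end{rem}

\section{The image of a recollement}\label{sec:image}

We can now state and prove the main theorem. Classes of positive degree will be encoded in an operad. Central elements will be adjoined separately, through a polynomial ring.

\begin{thm}\label{thm:image}
Let $C$ be a $K$-algebra, and let $G\subseteq\HH^\ast(C)$ be a graded unital subalgebra that is stable under the elementary operations. Then there are a $K$-algebra $B$ and an idempotent $e\in B$, with $eBe=C$ and $eB(1-e)=0$, such that the standard recollement induces a map $\HH^\ast(B)\to\HH^\ast(C)$ with image $\widehat G$. In particular, $\widehat G$ is the smallest closed subalgebra containing $G$.
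\end{thm}

\begin{proof}
\textbf{Step 1.} Represent a homogeneous basis of $G^{>0}$ by normalised cocycles. They make $C$ an algebra over an operad $\cP$ as in Proposition \ref{prop:free}. Let $\fa$ and $c$ be given by Theorem \ref{thm:universal}. Let $S$ be the symmetric algebra on the vector space $G^0$. As $G^0$ is central in $C$, multiplication defines an algebra homomorphism $\mu\colon S\otimes C\to C$.

By Proposition \ref{prop:free}, the image of $H^\ast(\cP)$ in $\HH^\ast(C)$ lies in $G$, and it contains $1$ and $G^{>0}$. Hence the map $S\otimes H^\ast(\cP)\to\HH^\ast(C)$ induced by $\mu$ has image $G$. Theorem \ref{thm:universal}(2), with $N=S$, shows that the composite
$$
\rho\colon\HH^\ast(\fa,S\otimes\fa)\longrightarrow\HH^\ast(C,S\otimes C)\xrightarrow{\ \mu\ }\HH^\ast(C)
$$
has image $\widehat G$.
\medskip

\textbf{Step 2.} Enlarge the linear category $S\otimes\fa$ to a category $\fb$ by one object $\ast$. We put $\fb(c,\ast)=\fb(\ast,\ast)=C$, with $\fb(c,c)=S\otimes C$ acting through $\mu$. All other morphism spaces involving $\ast$ are zero. This defines a category because $\fa(x,c)=0$ for $x\neq c$. For the same reason, a composable sequence of non-zero morphisms lies either in $S\otimes\fa$ or in the full subcategory $\ft(\mu)$ on $c$ and $\ast$. Therefore
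$$
C^\ast(\fb)=C^\ast(S\otimes\fa)\times_{C^\ast(S\otimes C)}C^\ast(\ft(\mu)),
$$
a fibre product along surjections. So classes on $S\otimes\fa$ and on $\ft(\mu)$ can be glued whenever their restrictions to $c$ agree. By Paragraph \ref{nn:triangular}, a class $\alpha\in\HH^n(C)$ extends from $\ast$ to $\fb$ if and only if $\alpha\mu$ lies in the image of
$$
\sigma\colon\HH^n(S\otimes\fa)\longrightarrow\HH^n(S\otimes C)\xrightarrow{\ \mu\ }\HH^n(S\otimes C,C).
$$

\textbf{Step 3.} Tensor the Koszul resolution of $S$ with the bar resolution of $\fa$, or of $C$. On the coefficients $S\otimes\fa$ and $C$, the left and right actions of $S$ agree. So the Koszul differential induces zero, and we obtain isomorphisms
\begin{align*}
\HH^n(S\otimes\fa)&\cong\prod_l\Hom\big(\Lambda^lG^0,\HH^{n-l}(\fa,S\otimes\fa)\big),\\
\HH^n(S\otimes C,C)&\cong\prod_l\Hom\big(\Lambda^lG^0,\HH^{n-l}(C)\big).
\end{align*}
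Under them, $\sigma$ is composition with $\rho$. By Step~1, its image consists of the families all of whose components take values in $\widehat G$.

The comparison with the bar resolution is given by antisymmetrising and shuffling. Thus the $l$-th component of $\alpha\mu$ inserts $z_1,\dots,z_l\in G^0$ into a cocycle for $\alpha$, in all positions and orders and with alternating signs. The bracket with a single $z$ is the alternating sum of the insertions of $z$. So this component is
$$
z_1\wedge\dots\wedge z_l\longmapsto\pm\{\cdots\{\{\alpha,z_1\},z_2\},\dots,z_l\}.
$$
If $\alpha$ extends to $\fb$, the component $l=0$ shows that $\alpha\in\widehat G$. If $\alpha\in G$, all components take values in $G$, and so $\alpha$ extends.
\medskip

\textbf{Step 4.} Let $B$ be the algebra attached to $\fb$ by Lemma \ref{lem:algebra}, and put $e=e_\ast$. Then $eBe=C$ and $eB(1-e)=0$. By Step~3, the image of $\HH^\ast(B)\to\HH^\ast(C)$ lies between $G$ and $\widehat G$. It is closed by Theorem \ref{thm:preserve}, and so it equals $\widehat G$ by Paragraph \ref{nn:chi}.
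\end{proof}

\begin{cor}\label{cor:image}
The four conditions in Theorem~$2$ are equivalent.
\end{cor}

\begin{proof}
Each of (2), (3) and (4) implies (1), by Theorem \ref{thm:preserve}. If $G$ is closed, then $\widehat G=G$, and Theorem \ref{thm:image} provides $B$ and $e$. Here $j(B)=eB=C$ is a projective $C$-module, which gives (2) and (3).

The map $\pi\colon B\to C$, $b\mapsto ebe$, is a surjective homomorphism that identifies $C$ with the projective right $B$-module $eB$. It is therefore a homological epimorphism. The functor $e(-)e$ is the identity on $C$-bimodules and takes $\pi$ to the identity of $C$. Applying it to \eqref{eq:pi} yields $\pi_\ast=j^\ev_\ast$, whence (4).
\end{proof}

\section{The operations preserved by recollements}\label{sec:operations}

\begin{nn}
Fix $r\geqslant0$ and degrees $n_1,\dots,n_r\geqslant0$, and define operations and $\sE$ as in the introduction. Two expressions are identified in $\sE$ if they define the same family of maps. For an algebra $C$ and a tuple $\alpha\in\prod_i\HH^{n_i}(C)$, we write $\varepsilon_\alpha\colon\sE\to\HH^\ast(C)$ for evaluation at $\alpha$. Put
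$$
\mathsf O^m=\bigoplus_k\Hom(\fZ_k,\sE^{m-k}).
$$
By Theorem \ref{thm:preserve}, every $\lambda\in\mathsf O^m$ defines an operation
$$
\theta_\lambda(\alpha)=\sum_k\langle\chi_k,\varepsilon_\alpha\lambda_k\rangle.
$$
This formula also makes sense for linear categories, and it commutes with restriction. By Lemma \ref{lem:algebra}, an identity between such formulas that holds for all algebras holds for all linear categories.
\end{nn}

\begin{thm}\label{thm:operations}
The assignment $\lambda\mapsto\theta_\lambda$ is a bijection from $\mathsf O^m$ onto the operations with values in $\HH^m$. If all $n_i$ are positive, then $\sE\cong\Cotor_{T(V)}(K,K)$, where $V$ has a basis in degrees $n_1-1,\dots,n_r-1$.
\end{thm}

\begin{proof}
Let $\theta$ be an operation. First fix $C$ and $\alpha$, and apply Theorem \ref{thm:image} to $G=\varepsilon_\alpha(\sE)$. The tuple $\alpha$ lifts to a tuple $\beta$ in $\HH^\ast(B)$, and so
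$$
\theta(\alpha)=j^\ev_\ast\,\theta(\beta)\ \in\ \widehat G.
$$
Linear maps into $G$ lift to $\sE$. Hence $\theta(\alpha)=\theta_\lambda(\alpha)$ for some $\lambda$, which so far may depend on $(C,\alpha)$.

Suppose that no single $\lambda$ works everywhere. For each $\lambda$ in the set $\mathsf O^m$, choose a pair $(C_\lambda,\alpha_\lambda)$ on which $\theta$ and $\theta_\lambda$ differ. The disjoint union of the one-object categories $C_\lambda$ has Hochschild cohomology $\prod_\lambda\HH^\ast(C_\lambda)$. By Lemma \ref{lem:algebra}, there is an algebra having all $C_\lambda$ as corners, with a tuple $\alpha$ that restricts to every $\alpha_\lambda$. By the first part, $\theta(\alpha)=\theta_\lambda(\alpha)$ for some $\lambda$. Restricting to this $C_\lambda$ gives a contradiction. Thus the assignment is surjective.

Suppose now that $\theta_\lambda=0$, and fix $(C,\alpha)$. Apply Theorem \ref{thm:universal} to $\cP=\mathcal End(C)$, for which $H^\ast(\cP)=\HH^\ast(C)$. The map $H^\ast(\cP)\to\HH^\ast(\fa)$ respects the elementary operations. So the value of $\theta_\lambda$ on the image of $\alpha$ is $\Psi\big((\varepsilon_\alpha\lambda_k)_k\big)$. Since $\Psi$ is injective, $\varepsilon_\alpha\lambda_k=0$ for all $k$. As $(C,\alpha)$ was arbitrary, $\lambda=0$.

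Finally, let all $n_i$ be positive, and let $\cP$ be as in Proposition \ref{prop:free}. Normalised representatives of a tuple $\alpha$ define a map $\cP\to\mathcal End(C)$. Hence an elementary expression that vanishes on the generators of $H^\ast(\cP)$ vanishes on all tuples. By Proposition \ref{prop:free}, we obtain a surjection $H^\ast(\cP)\to\sE$. It is injective, because $H^\ast(\cP)\to\HH^\ast(\fa)$ is injective for the category $\fa$ of Theorem \ref{thm:universal}, applied to any $\cP$-algebra.
\end{proof}

Together with Theorem \ref{thm:preserve}, this shows that an operation which commutes with recollements automatically commutes with homological epimorphisms. It also tells us when the strict Gerstenhaber structure is all that is preserved.

\begin{cor}\label{cor:Q}
The following conditions on the field $K$ are equivalent.
\begin{enumerate}[\rm(1)]
\item Every operation is a polynomial in the cup product, the bracket and the squaring map.
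\item For every $K$-algebra $C$, every unital strict Gerstenhaber subalgebra of $\HH^\ast(C)$ is the image of the map induced by a recollement.
\item $K$ is algebraic over $\mathbb Q$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (3) says that $p=0$ and $\Omega=0$, that is, $\fZ_k=0$ for all $k>0$. In this case (1) and (2) follow from Theorem \ref{thm:operations} and Corollary \ref{cor:image}. Otherwise, Theorem \ref{thm:operations} with $r=0$ gives a non-zero operation of positive degree without arguments. It is not a polynomial as in (1). If $C$ is an algebra on which it does not vanish, then $K\cdot1\subseteq\HH^\ast(C)$ violates (2).
\end{proof}

\begin{rem}
The theorem also produces identities. Let $K$ be perfect of characteristic $p>0$. The operations without arguments are then spanned by $1$ and $\omega$. Therefore $\xi(\omega)=0$ and $\zeta(\omega)=0$ for every $K$-algebra. In particular, $\omega\smallsmile\omega=0$ even if $p=2$.
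\end{rem}

The algebra $B$ in Theorem \ref{thm:image} is very large, even when $C$ is finite dimensional. Moreover, Sections \ref{sec:universal} to \ref{sec:operations} use that $K$ is a field. We have not settled the following questions.

\begin{quest}
Let $C$ be finite dimensional. Which closed subalgebras of $\HH^\ast(C)$ are images of maps induced by recollements $\mathcal R(A,B,C)$ with $B$ finite dimensional?
\end{quest}

\begin{quest}
Let $K$ be a commutative ring which is not a field. What are the operations on the Hochschild cohomology of $K$-projective algebras that commute with recollements?
\end{quest}

\begin{thebibliography}{Hes96}

\bibitem[BM14]{BM14} M.~Batanin and M.~Markl, \textit{Crossed interval groups and operations on the Hochschild cohomology}, J. Noncommut. Geom. \textbf{8} (2014); arXiv:0803.2249.

\bibitem[B\"o85]{Bo85} M.~B\"okstedt, \textit{The topological Hochschild homology of $\mathbb Z$ and $\mathbb Z/p$}, preprint, Bielefeld, 1985.

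\bibitem[BR22]{BR22} B.~Briggs and Ll.~Rubio y Degrassi, \textit{Stable invariance of the restricted Lie algebra structure of Hochschild cohomology}, Pacific J. Math. \textbf{321} (2022); arXiv:2006.13871.

\bibitem[Bu03]{Bu03} R.-O.~Buchweitz, \textit{Morita contexts, idempotents, and Hochschild cohomology -- with applications to invariant rings}, Contemp. Math. \textbf{331} (2003); arXiv:math/0301347.

\bibitem[Ci00]{Ci00} C.~Cibils, \textit{Tensor Hochschild homology and cohomology}, Lecture Notes in Pure and Appl. Math. \textbf{210}, Dekker, 2000.

\bibitem[Co76]{Co76} F.~R.~Cohen, \textit{The homology of $\mathcal C_{n+1}$-spaces, $n\geqslant0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. \textbf{533}, Springer, 1976.

\bibitem[DL18]{DL18} H.~Dinh Van and W.~Lowen, \textit{The Gerstenhaber--Schack complex for prestacks}, Adv. Math. \textbf{330} (2018); arXiv:1508.03792.

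\bibitem[DM96]{DM96} B.~I.~Dundas and R.~McCarthy, \textit{Topological Hochschild homology of ring functors and exact categories}, J. Pure Appl. Algebra \textbf{109} (1996), 231--294.

\bibitem[Fr13]{Fr13} J.~Francis, \textit{The tangent complex and Hochschild cohomology of $\mathcal E_n$-rings}, Compos. Math. \textbf{149} (2013), 430--480.

\bibitem[Ge63]{Ge63} M.~Gerstenhaber, \textit{The cohomology structure of an associative ring}, Ann. of Math. \textbf{78} (1963), 267--288.

\bibitem[Ge64]{Ge64} M.~Gerstenhaber, \textit{On the deformation of rings and algebras}, Ann. of Math. \textbf{79} (1964), 59--103.

\bibitem[GS88]{GS88} M.~Gerstenhaber and S.~D.~Schack, \textit{Algebraic cohomology and deformation theory}, in: Deformation theory of algebras and structures and applications, Kluwer, 1988, 11--264.

\bibitem[GV95]{GV95} M.~Gerstenhaber and A.~A.~Voronov, \textit{Homotopy $G$-algebras and moduli space operad}, Internat. Math. Res. Notices (1995), 141--153.

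\bibitem[He16]{He16} R.~Hermann, \textit{Homological epimorphisms, recollements and Hochschild cohomology -- with a conjecture by Snashall--Solberg in view}, Adv. Math. \textbf{299} (2016); arXiv:1411.0836.

\bibitem[Hes96]{Hes96} L.~Hesselholt, \textit{On the $p$-typical curves in Quillen's $K$-theory}, Acta Math. \textbf{177} (1996), 1--53.

\bibitem[HR21]{HR21} G.~Horel and M.~Ramzi, \textit{A multiplicative comparison of Mac Lane homology and topological Hochschild homology}, Ann. K-Theory \textbf{6} (2021); arXiv:2011.01620.

\bibitem[JP91]{JP91} M.~Jibladze and T.~Pirashvili, \textit{Cohomology of algebraic theories}, J. Algebra \textbf{137} (1991), 253--296.

\bibitem[Ke03]{Ke03} B.~Keller, \textit{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.

\bibitem[Lo98]{Lo98} J.-L.~Loday, \textit{Cyclic homology}, second edition, Springer, 1998.

\bibitem[LV05]{LV05} W.~Lowen and M.~Van den Bergh, \textit{Hochschild cohomology of abelian categories and ringed spaces}, Adv. Math. \textbf{198} (2005), 172--221.

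\bibitem[Lu]{Lu} J.~Lurie, \textit{Kerodon}, \url{https://kerodon.net}.

\bibitem[Ma07]{Ma07} M.~Markl, \textit{Cohomology operations and the Deligne conjecture}, Czechoslovak Math. J. \textbf{57} (2007), 473--503.

\bibitem[MP00]{MP00} S.~Michelena and M.~I.~Platzeck, \textit{Hochschild cohomology of triangular matrix algebras}, J. Algebra \textbf{233} (2000), 502--525.

\bibitem[Pa26]{Pa26} S.~Pan, \textit{Hochschild operations and other invariants of stable equivalences of Morita type}, arXiv:2611.32253.

\bibitem[PW92]{PW92} T.~Pirashvili and F.~Waldhausen, \textit{Mac Lane homology and topological Hochschild homology}, J. Pure Appl. Algebra \textbf{82} (1992), 81--98.

\bibitem[Re93]{Re93} C.~Reutenauer, \textit{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[To06]{To06} V.~Tourtchine, \textit{Dyer--Lashof--Cohen operations in Hochschild cohomology}, Algebr. Geom. Topol. \textbf{6} (2006), 875--894.

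\end{thebibliography}

\end{document}
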